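# Simple-and-immune sets and balanced immunity throughout the polynomial hierarchy, relative to a random oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Istrate proved that, relative to a random oracle, each $\Sigma_k$ contains a $\Pi_k$-immune set and each $\Pi_k$ contains a $\Sigma_k$-immune set. He left balanced immunity open. We show that one set and its complement can serve as the two witnesses. We also show that $\Sigma_k$ contains a set that is balanced immune to $\Sigma_k\cap\Pi_k$, the largest level of the hierarchy for which this is possible. Both results hold even against quantum interactive proofs with a $\Sigma_{k-1}$ oracle. Finally, no one set has both properties if its density converges at a computable rate.

## 1. Previous work and new results

Write $\Sigma_k^A,\Pi_k^A$ for the levels of the polynomial hierarchy relative to $A$, with $\Sigma_0^A=\mathsf P^A$. Let $\mathcal C$ be a class. A language $L$ is

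- *$\mathcal C$-immune* if it is infinite and has no infinite subset in $\mathcal C$;
- *$\mathcal C$-bi-immune* if both $L$ and $\overline L$ are $\mathcal C$-immune;
- *$\mathcal C$-simple* if $L\in\mathcal C$ and $\overline L$ is $\mathcal C$-immune;
- *$\mathcal C$-balanced immune* if $|L\cap S^{\le n}|/|S^{\le n}|\to 1/2$ for every infinite $S\in\mathcal C$.

### Best previous results

**Immunity.** Rossman, Servedio and Tan [14] (see also [8]) proved that the hierarchy is infinite relative to a random oracle. Extending Bennett–Gill [3] and Vereshchagin [18, 19], Istrate [10, Theorem 1] proved that, with probability one, every $\Sigma_k^A$ with $k\ge1$ contains a $\Pi_k^A$-immune set and every $\Pi_k^A$ contains a $\Sigma_k^A$-immune set. His witnesses are two tally sets. He notes that they are not even $\mathsf P$-bi-immune, and asks for separations with balanced immunity.

**Balanced immunity.** Hemaspaandra and Zimand [9] proved that $\mathsf{NP}^A$ contains a $\mathsf P^A$-balanced-immune set with probability one. Kautz and Miltersen [11] proved that $\mathsf{NP}$ does not have p-measure zero relative to a random oracle.

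**Sets that are both simple and immune.** Specially constructed oracles give such sets at the first two levels (Torenvliet and van Emde Boas [17]; Buhrman and Torenvliet [4]). Spakowski and Tripathi [16, §6] record as open whether *any* oracle does so at the third or a higher level. I know of no later solution.

**Stronger machines.** With probability one, $\mathsf{coNP}^A\not\subseteq\mathsf{IP}^A$ [5], even with immunity [10]. Also $\Sigma_k^A\not\subseteq\mathsf{BQP}^{\Sigma_{k-1}^A}$, by Aaronson, Ingram and Kretschmer [1].

### New results

Let $\mathcal Q_k^A=\mathsf{QIP}^{\Sigma_{k-1}^A}$ be the class of languages with quantum interactive proofs whose verifier has a $\Sigma_{k-1}^A$ oracle. Then
$$\mathcal Q_k^A\supseteq \Sigma_k^A\cup \mathsf{IP}^{\Sigma_{k-1}^A},\qquad \mathcal Q_k^A\cap\mathrm{co}\mathcal Q_k^A\supseteq(\Sigma_k^A\cap\Pi_k^A)\cup\mathsf{BQP}^{\Sigma_{k-1}^A}.$$

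**Theorem 1.** With probability one, for every $k\ge1$ there is $L\in\Sigma_k^A$ such that $L$ is $\mathrm{co}\mathcal Q_k^A$-immune and $\overline L$ is $\mathcal Q_k^A$-immune. In particular, $L$ is both $\Pi_k^A$-immune and $\Sigma_k^A$-simple.

Thus $L$ and $\overline L$ witness the two halves of Istrate's theorem, and they are $(\Sigma_k^A\cap\Pi_k^A)$-bi-immune. This also answers the question in [16], at every level and for almost every oracle.

**Theorem 2.** With probability one, for every $k\ge1$ there is $B\in\Sigma_k^A$ with both of the following properties.

(a) For every infinite $S=\{s_1<s_2<\cdots\}$ in $\mathcal Q_k^A\cap\mathrm{co}\mathcal Q_k^A$, the sequence $B(s_1)B(s_2)\cdots$ is (unrelativized) Martin-Löf random. In particular, $B$ is $(\Sigma_k^A\cap\Pi_k^A)$-balanced immune.

(b) No polynomial-time betting strategy with an oracle in $\Sigma_{k-1}^A$ succeeds on $B$.

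Part (a) answers Istrate's question for the levels of the polynomial hierarchy. Part (b) extends [11] to every level.

The levels in Theorems 1 and 2(a) are optimal: a set in $\Sigma_k^A$ is never $\Sigma_k^A$-immune, and its complement is never $\Pi_k^A$-immune.

The two theorems need different witnesses. Say that $L$ has *effective density $1/2$* if there is a computable function $g$ such that
$$\bigl|\,2^{-n}|L\cap\{0,1\}^n|-\tfrac12\,\bigr|\le 1/w\qquad\text{whenever } n\ge g(w).$$

**Theorem 3.** With probability one, for every $k\ge1$, no $L\in\Sigma_k^A$ of effective density $1/2$ is $\Pi_k^A$-immune or $\Sigma_k^A$-simple. This applies to every language in $\Sigma_k^A$ satisfying Theorem 2(a).

To my knowledge, Theorems 1, 2(a) and 3 are new even for $k=1$.

### Method and credit

We generate the oracle from side information and independent fair bits, one for each membership question. Every verifier turns out to be almost *monotone* in these bits. Harris's correlation inequality [7] then gives Theorems 1 and 2(a).

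The monotonicity comes from a variant of the Sipser functions and random projections of [14, 8]. We prove the version we need in full, using Razborov's encoding method [13]. Projections were combined with quantum query bounds in [1]. The use of conditional Borel–Cantelli follows [10]. Lemma 9 is modelled on Seymour's inequality for incomparable families [15]. Theorem 3 is inspired by the hat-guessing strategies of Ebert, Merkle and Vollmer [6].

## 2. Conventions

By countability it suffices to treat one $k\ge1$, which we fix. Strings are ordered by length and then lexicographically. We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

If $k=1$, put $K^A=A$. Otherwise let $K^A$ be the standard $\Sigma_{k-1}^A$-complete set, defined by one machine for all $A$.

A *verifier* is a clocked polynomial-time quantum interactive verifier with oracle $K^A$. Its value $\mathrm{val}_y(A)$ on input $y$ is the supremum of its acceptance probability over all provers. It *decides* $S$ if the value is at least $2/3$ on $S$ and at most $1/3$ off $S$. The languages so decided form $\mathcal Q_k^A$. There are countably many verifiers, and a verifier together with a fixed prover is a quantum query algorithm.

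A *$(0,r)$-circuit* is a decision tree of depth at most $r$. A *$(d,r)$-circuit* is an AND or an OR of at most $2^r$ many $(d-1,r)$-circuits. An *$r$-test* is a function
$$v(X)=\sup_{Q\in\mathcal A}\Pr\bigl[Q\text{ accepts the oracle string }C_1(X)\cdots C_M(X)\bigr],$$
where $M\le2^r$, each $C_i$ is a $(k-1,r)$-circuit, and $\mathcal A$ is any nonempty family of quantum algorithms making at most $r$ queries. Fixing input bits of an $r$-test leaves an $r$-test.

Expanding the quantifiers that define $K^A$ into gates gives the following standard fact.

> **(T)** If a verifier or a deterministic machine makes at most $\ell\ge2$ queries to $K^A$, each of length at most $\ell$, then its value is an $\ell^{O(1)}$-test in the bits of $A$. It depends only on oracle strings of length $\ell^{O(1)}$.

## 3. A switching lemma

Consider $n$ *groups* $u$ with disjoint nonempty finite index sets $I_u$. There is a variable $z_c$ for each $c\in\bigcup_u I_u$. Let $0<t<1$, assume $\pi_u:=(1-t)^{|I_u|}\le1/2$, and let $0<q_u\le q$.

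A *random projection* $\rho$ makes two choices for each $u$, all choices being independent.

- It picks a nonempty $J_u\subseteq I_u$ according to $\nu_u(J)=t^{|J|}(1-t)^{|I_u|-|J|}/(1-\pi_u)$.
- It declares $u$ *live* with probability $q_u$, and *dead* otherwise.

A live group gets a new variable $z_u$. For a dead group put $z_u=0$. Then substitute
$$z_c=0\quad(c\in I_u\setminus J_u),\qquad z_c=1-z_u\quad(c\in J_u).$$

**Lemma 4.** Put $\tau=nt/(1-t)$, and suppose $r\ge1$, $r\tau\le1$ and $rq\le1/200$. Let $F$ be a DNF of width at most $r$, and let $s\ge1$ be an integer. With probability at least $1-2^{-s}$, the projection of $F$ has a decision tree of depth at most $rs$.

*Proof.* Order the terms of $F$. We may assume that no term repeats a variable.

*The tree.* Start from the partial assignment fixed by $\rho$, which leaves unset exactly the variables in the sets $J_u$ of live groups. Find the first term with no falsified literal. If there is none, output 0. If all its variables are set, output 1. Otherwise perform a *round*: query $z_u$ for every group containing an unset variable of the term, and set the variables in $J_u$ accordingly. Then repeat.

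Each round makes between 1 and $r$ queries. Call $\rho$ *bad* if some path has at least $s$ rounds. It suffices to show $\Pr[\rho\text{ bad}]\le2^{-s}$.

*Encoding.* For each bad $\rho$, fix such a path and keep its first $s$ rounds. Let their terms be $T_1,\dots,T_s$, and let $d\ge s$ be the number of groups they query.

For a group $u$ queried in round $i$, let $J_u^-$ consist of the members of $J_u$ that occur negated in $T_i$. Obtain $\rho'$ from $\rho$ by replacing $(J_u,\text{live})$ with $(J_u\setminus J_u^-,\text{dead})$ for each queried group. We allow the additional state $(\varnothing,\text{dead})$, which sets the whole group to 0.

For each queried group, in order, write a record containing:

1. the position in $T_i$ of some variable of the group;
2. the set $\Gamma\subseteq\{1,\dots,r\}$ of positions in $T_i$ of $J_u^-$;
3. the answer $z_u$;
4. whether this query ends the round.

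The projection $\rho$ is determined by $\rho'$ and the records. To see this, suppose we have recovered the sets $J_u$ and the answers from the rounds before $i$. Give those groups their values on the path, and give all other groups the values fixed by $\rho'$. This assignment extends the tree's assignment at the start of round $i$, and it satisfies $T_i$. So $T_i$ is the first term it does not falsify. The records now identify the groups of round $i$, their sets $J_u^-$, and hence their sets $J_u$.

*Weights.* Give each ordinary state of a group its probability as weight, and give $(\varnothing,\text{dead})$ weight $1/n$. Multiply weights over groups. The total weight of all possible $\rho'$ is at most $(1+1/n)^n\le e$.

For a queried group, the ratio of old weight to new weight is
$$\frac{q_u}{1-q_u}\Bigl(\frac t{1-t}\Bigr)^{|\Gamma|}\ \text{ if }J_u^-\ne J_u,\qquad \frac{n\,q_u\pi_u}{1-\pi_u}\Bigl(\frac t{1-t}\Bigr)^{|\Gamma|}\ \text{ if }J_u^-=J_u .$$
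In the second case $|\Gamma|\ge1$. So both ratios are at most $2q\tau^{|\Gamma|}$.

Summing this bound over all values of one record gives $8rq(1+\tau)^r\le 8e/200<1/8$. Therefore
$$\Pr[\rho\text{ bad}]\le e\sum_{d\ge s}8^{-d}\le2^{-s}.\qquad\blacksquare$$

## 4. A monotone coupling

**Lemma 5.** Let $\gamma=2^{-k-3}$. For all sufficiently large $m$ there are a Boolean function $f_m$ on $N_m=2^{O(m)}$ bits and a random pair of inputs $(X^0,X^1)$ with the following properties.

(a) One $\Sigma_k$ machine, given $m$ and oracle access to $X$, computes $f_m(X)$ in time $m^{O(1)}$.

(b) Always $f_m(X^0)=0$ and $f_m(X^1)=1$.

(c) For an independent fair bit $b$, the law of $X^b$ is within total variation distance $2^{-m/2}$ of uniform.

(d) Every $r$-test $v$ with $r\le2^{\gamma m}$ satisfies $\mathbb E\bigl(v(X^0)-v(X^1)\bigr)^+\le2^{-m/2}$.

*Proof.* Implied constants depend only on $k$, and $m$ is large throughout.

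**The function.** Put $\varepsilon=2^{-m}$. For $0\le h<k$ put $a_h=4^{k-h}$ and $p_h=\varepsilon^{a_h}$. Put $p_k=1/2$. Let $\lambda$ be $\sum_{i=1}^m 1/(i2^i)$ rounded down to a multiple of $\varepsilon$, so that $|\lambda-\ln2|\le2\varepsilon$. The numbers
$$w_h=\lambda\log_2(1/p_h)/p_{h-1}\qquad(1\le h\le k)$$
are integers computable in time $m^{O(1)}$.

Take a tree of height $k$ in which each node of height $h\ge1$ is the NOR of $w_h$ children. Each node of height 0 is the AND of its own $a_0m$ input bits. Let $f_m=1$ exactly when the root has value 0.

A NOR is 0 when some child is 1, and it is 1 when all children are 0. So the statement $f_m=1$ unfolds into $k$ alternating quantifiers, the first existential, followed by a check of $a_0m$ bits. This proves (a).

**A sampling process.** Put $t_0=p_0$ and $t_h=p_h/\varepsilon$ for $1\le h<k$. Thus every $t_h\le\varepsilon^3$. Put $\delta_h=m^{2h}\varepsilon$.

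In *stage 0*, every node $u$ of height 0 is declared live and gets a variable $z_u$. Independently for each such $u$, choose a uniform string $\xi_u\ne1^{a_0m}$. The input bits of $u$ are set to $1^{a_0m}$ if $z_u=1$, and to $\xi_u$ if $z_u=0$. Each input bit thus becomes either the constant 1 or the variable $z_u$.

In *stage $h$*, for $1\le h\le k$, let $I_u$ be the set of live children of each node $u$ of height $h$, and let $\pi_u=(1-t_{h-1})^{|I_u|}$. *Abort* unless
$$|\pi_u/p_h-1|\le\delta_h\quad\text{for all }u\text{ of height }h.\tag{1}$$
If $h<k$, then apply the projection of Section 3 with $t=t_{h-1}$ and $q_u=\pi_u/t_h$. By (1), $|q_u/\varepsilon-1|\le\delta_h$.

The sets $J_u$ are nonempty. So, by induction, after stage $h<k$ each node $u$ of height $h$ has value $z_u$, which is 0 for dead nodes.

**The process aborts with probability at most $\varepsilon$.** Suppose $h\ge2$, and condition on the history up to a successful check in stage $h-1$. For $u$ of height $h$, the number $|I_u|$ is a sum of independent bits. Its mean is $w_h\varepsilon(1\pm\delta_{h-1})\ge\varepsilon^{-3}/4$.

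By Chernoff's bound, $|I_u|$ is within a factor $1\pm\varepsilon$ of its mean except with probability $2e^{-1/(12\varepsilon)}$. There are only $2^{O(m)}$ nodes, so all these exceptions together have probability at most $\varepsilon$. Outside them,
$$t_{h-1}|I_u|=p_{h-1}w_h\bigl(1+O(\delta_{h-1})\bigr)=\ln(1/p_h)\bigl(1+O(\delta_{h-1})\bigr).$$
For $h=1$ this estimate holds deterministically. Since $\ln(1/p_h)=O(m)$, it gives $\pi_u=p_h(1+O(m\delta_{h-1}))$, which implies (1).

**The process preserves the uniform distribution.** Suppose that after stage $h$, where $1\le h<k$, the live variables are filled with independent Bernoulli$(t_h)$ bits. Given the earlier stages, $z_u=1$ with probability $q_ut_h=\pi_u$, independently of $J_u$ and of the other groups.

So $(z_c)_{c\in I_u}$ is zero with probability $\pi_u$, and otherwise its support has law $\nu_u$. These are exactly independent Bernoulli$(t_{h-1})$ bits. At stage 0, independent Bernoulli$(t_0)$ variables give a uniform input.

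By induction, running the process until it ends or aborts, and then filling the current variables in this way, produces an exactly uniform input.

**The pair.** If the process aborts, let $X^0,X^1$ be fixed inputs satisfying (b). Otherwise $f_m$ has become the OR of the live variables of height $k-1$. Obtain $X^0$ by setting them all to 0. Obtain $X^1$ by sampling them as independent Bernoulli$(t_{k-1})$ bits conditioned on not all being 0. This gives (b).

Given a history without an abort, the exact sample equals $X^0$ with probability $\pi_{\rm root}$ and is otherwise distributed as $X^1$. By (1), the distance in (c) is at most $\varepsilon+\delta_k\le2^{-m/2}$.

**The circuits collapse.** For (d) we may take $r=\lfloor2^{\gamma m}\rfloor\ge m$. Put $r_0=r$ and $r_h=(k+1)r_{h-1}^2$. Then
$$R:=r_{k-1}\le((k+1)r)^{2^{k-1}}\le\varepsilon^{-1/8}.$$
After stage 0, the circuits $C_i$ of the test are $(k-1,r_0)$-circuits in the live variables.

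Suppose they are $(k-h,r_{h-1})$-circuits before stage $h<k$, and that (1) holds at stage $h$. Together they have at most $2^{kr_{h-1}}$ bottom gates. Each bottom gate computes a DNF of width $r_{h-1}$ or the negation of one.

The number of groups at this stage is
$$n=\prod_{i>h}w_i\le m^{O(1)}\varepsilon^{-(a_h+\dots+a_{k-1})}\le\varepsilon^{-2a_h},$$
while $t_{h-1}\le\varepsilon^{4a_h-1}$. Hence $\tau\le\varepsilon$. Also $q_u\le2\varepsilon$ and $\pi_u\le1/2$.

So Lemma 4 applies with $s=(k+1)r_{h-1}$. Except with probability $2^{-r_{h-1}}\le\varepsilon$, all the $C_i$ become $(k-h-1,r_h)$-circuits.

Consequently, except with probability $k\varepsilon$, the process does not abort and every $C_i$ ends as a decision tree of depth at most $R$.

**The last step.** Fix such a history. It determines $X^0$. In $X^1$, each live variable is 1 with probability at most $3t_{k-1}\le3\varepsilon^3$. Let $\Delta=\{i:C_i(X^1)\ne C_i(X^0)\}$. Considering the all-zero path of each tree gives $\Pr[i\in\Delta]\le3R\varepsilon^3$ for every $i$.

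Choose $Q\in\mathcal A$ whose acceptance probability for $X^0$ is at least $v(X^0)-\varepsilon$. Let $\psi_1,\dots,\psi_r$ be its states just before its queries in that run. Let $P_\Delta$ project onto query indices in $\Delta$. Then $\mathbb E\|P_\Delta\psi_l\|^2\le3R\varepsilon^3$ for each $l$.

Change the oracle one query at a time, as in the hybrid argument of [2]. The final states for $X^0$ and $X^1$ then differ in norm by at most $2\sum_l\|P_\Delta\psi_l\|$. So the expected absolute change in acceptance probability is at most $4r\sqrt{3R\varepsilon^3}\le\varepsilon$.

Finally, $v(X^1)$ is at least the acceptance probability of this same $Q$. Altogether,
$$\mathbb E\bigl(v(X^0)-v(X^1)\bigr)^+\le(k+2)\varepsilon\le2^{-m/2}.\qquad\blacksquare$$

## 5. The languages, and monotonicity of verifiers

Put $n_j=2^{2^j}$ and $m_j=n_{j+1}^2=n_j^4$. The $j$-th *epoch* is
$$E_j=\{x:n_j\le|x|<n_{j+1}\}.$$
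We use only those $j$ for which Lemma 5 applies to $m_j$. The finitely many shorter strings are left out of both languages below.

We have $|E_j|\le2^{n_{j+1}}$ and, for every constant $c$,
$$\sum_j\sum_{i\ge j}2^{\,cn_{i+1}-m_i/2}<\infty.\tag{2}$$

For $x\in E_j$, reserve the block of oracle positions $W_x=\{\langle x,i\rangle:1\le i\le N_{m_j}\}$. Here $i$ is written in binary, and $\langle\cdot,\cdot\rangle$ is a polynomial-time injective pairing with $|\langle x,i\rangle|\ge|x|$. Define
$$B^A=\bigcup_j\{x\in E_j:f_{m_j}(A|_{W_x})=1\},\qquad L^A=\bigcup\{E_j:0^{n_j}\in B^A\}.$$
Since $m_j\le|x|^4$ on $E_j$, both languages are in $\Sigma_k^A$ for every $A$.

### Generating the oracle

Independently for each $j$ and $x\in E_j$, sample a pair $(X_x^0,X_x^1)$ from Lemma 5 with $m=m_j$. Sample fair bits for all positions outside the blocks. Call all these choices $\omega$.

Next sample independent fair bits $b=(b_x)$, and fill $W_x$ with $X_x^{b_x}$. The resulting oracle $A$ satisfies $B^A(x)=b_x$.

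By Lemma 5(c), (2) and Borel–Cantelli, $A$ can be coupled with a uniform oracle so that the two almost surely differ in only finitely many blocks. A finite change of the oracle leaves our complexity classes unchanged, and it changes $B^A$ and $L^A$ finitely. The conclusions of Theorems 1 and 2 are invariant under such changes. **It therefore suffices to prove Theorems 1 and 2 for this $A$.**

Let $\mathcal F_j$ be the $\sigma$-field generated by $\omega$ and the bits $b_x$ of epochs before $j$. Write $b^{x\to a}$ for $b$ with $b_x$ set to $a$.

**Lemma 6.** For every verifier there are constants $\theta\in(1/3,2/3)$ and $D\ge1$ such that the random sets $G_j=\{y\in E_j:\mathrm{val}_y(A)>\theta\}$ satisfy:

(a) $G_j$ is $\mathcal F_{j+D}$-measurable;

(b) almost surely $\sum_j\kappa_j<\infty$, where
$$\kappa_j=\sum_{i\ge j}\sum_{x\in E_i}\Pr\bigl[G_j(b^{x\to0})\not\subseteq G_j(b^{x\to1})\bigm|\mathcal F_j\bigr].$$

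*Proof.* By (T), there is a constant $c$ such that, for $y\in E_j$, the value $\mathrm{val}_y$ is an $n_{j+1}^c$-test depending only on strings of length at most $n_{j+1}^c$. This gives (a) for every $\theta$ as soon as $2^{D-1}>c$. It also shows that each $\kappa_j$ is finite.

Let $j$ be large, $y\in E_j$, $i\ge j$ and $x\in E_i$. Condition on the oracle outside $W_x$ and apply Lemma 5(d). This gives
$$\int_0^1\Pr\bigl[\mathrm{val}_y(b^{x\to0})>\theta\ge\mathrm{val}_y(b^{x\to1})\bigr]\,d\theta=\mathbb E\bigl(\mathrm{val}_y(b^{x\to0})-\mathrm{val}_y(b^{x\to1})\bigr)^+\le2^{-m_i/2}.$$
By (2), these integrals have a finite sum over all such $j,y,i,x$. So the integrands have a finite sum for almost every $\theta$. Choose such a $\theta$ in $(1/3,2/3)$. Then $\mathbb E\sum_j\kappa_j<\infty$. ∎

The sets $G_j$ are defined for every oracle. If the verifier decides a language $S$, then $G_j=S\cap E_j$.

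### Two probabilistic tools

For a Boolean function $\varphi$ of finitely many independent fair bits, define its *defect* by
$$\operatorname{def}\varphi=\sum_i\Pr\bigl[\varphi(b^{i\to0})>\varphi(b^{i\to1})\bigr].$$

**Lemma 7 (Harris's inequality with an error term).** $\operatorname{Cov}(\varphi,\psi)\ge-\operatorname{def}\varphi-\operatorname{def}\psi$.

*Proof.* Put $\varphi_i=\mathbb E[\varphi(b^{i\to1})-\varphi(b^{i\to0})\mid b_1,\dots,b_{i-1}]$, and define $\psi_i$ likewise. The $i$-th martingale difference of $\varphi$ is $(b_i-\frac12)\varphi_i$. Hence $\operatorname{Cov}(\varphi,\psi)=\frac14\sum_i\mathbb E\,\varphi_i\psi_i$.

Since $|\varphi_i|,|\psi_i|\le1$, we have $\varphi_i\psi_i\ge-\varphi_i^--\psi_i^-$. By Jensen's inequality, $\sum_i\mathbb E\varphi_i^-\le\operatorname{def}\varphi$, and likewise for $\psi$. ∎

**Lemma 8.** Let $H_j\in\mathcal F_{j+D}$ be events, where $D\ge1$ is constant. Almost surely, infinitely many $H_j$ occur if and only if $\sum_j\Pr[H_j\mid\mathcal F_j]=\infty$.

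*Proof.* For $D=1$ and an arbitrary filtration, this is Lévy's conditional Borel–Cantelli lemma (see [12]). Apply that case to each of the $D$ residue classes of $j$ modulo $D$. ∎

## 6. Proof of Theorem 1

Put $\sigma_j=b_{0^{n_j}}$. Then $E_j\subseteq L^A$ if $\sigma_j=1$, and $E_j\subseteq\overline{L^A}$ otherwise. So $L^A$ and its complement are almost surely infinite.

Fix a verifier and apply Lemma 6. Given $\mathcal F_j$, the set $G_j$ is a function of finitely many independent fair bits. The indicators of $G_j\ne\varnothing$ and of $G_j=E_j$ are increasing in $G_j$, so each has defect at most $\kappa_j$. The bit $\sigma_j$ is fair and has defect 0.

Apply Lemma 7, noting that complementing two indicators preserves their covariance. We obtain
$$\Pr[G_j\ne\varnothing,\ \sigma_j=1\mid\mathcal F_j]\ge\tfrac12\Pr[G_j\ne\varnothing\mid\mathcal F_j]-\kappa_j,$$
$$\Pr[G_j\ne E_j,\ \sigma_j=0\mid\mathcal F_j]\ge\tfrac12\Pr[G_j\ne E_j\mid\mathcal F_j]-\kappa_j.$$
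Since $\sum_j\kappa_j<\infty$, Lemma 8 shows that almost surely both of the following hold.

1. If $G_j\ne\varnothing$ infinitely often, then infinitely often $G_j\ne\varnothing$ and $\sigma_j=1$.
2. If $G_j\ne E_j$ infinitely often, then infinitely often $G_j\ne E_j$ and $\sigma_j=0$.

Suppose the verifier decides $S$. If $S$ is infinite, it meets $L^A$ by the first statement, so $S\not\subseteq\overline{L^A}$. If $\overline S$ is infinite, it meets $\overline{L^A}$ by the second, so $\overline S\not\subseteq L^A$.

Intersecting over the countably many verifiers proves the theorem. ∎

## 7. Proof of Theorem 2

### Part (a)

We show that if two verifiers decide complementary languages, then their answers on each late epoch are determined before the bits $b_x$ of that epoch are drawn.

Fix two verifiers, and let $G_j,G_j'$ be their sets from Lemma 6. Let $\kappa_j$ now denote the sum of their two error terms, and $D$ the larger of their two constants. Put
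$$H_j=\{G_j'\ne E_j\setminus G_j\},\qquad h_j=\Pr[H_j\mid\mathcal F_j].$$

**Lemma 9.** There is an $\mathcal F_j$-measurable set $P_j\subseteq E_j$ with
$$\Pr[G_j\ne P_j\mid\mathcal F_j]\le6h_j+8\kappa_j .$$

*Proof.* Condition on $\mathcal F_j$ and drop the index $j$. For $T\subseteq E$ let
$$\mu(T)=\Pr[G=T,\ G'=E\setminus T].$$
The total mass of $\mu$ is $1-h$. Let $P$ be the first set, in a fixed order, that maximizes $\mu$.

For a family $\mathcal T$ of subsets of $E$, let $\varphi_{\mathcal T}$ be the indicator of the event
$$\exists\,T\in\mathcal T:\quad T\subseteq G\ \text{ and }\ E\setminus T\subseteq G'.$$
This indicator is increasing in $(G,G')$, so its defect is at most $\kappa$. Its mean is at least $\mu(\mathcal T)$.

Let $\mathcal T^c$ be the family of all other subsets of $E$. If $\varphi_{\mathcal T}=\varphi_{\mathcal T^c}=1$, the two witnesses $T,T'$ are distinct, and $G\cap G'\supseteq T\triangle T'\ne\varnothing$. So $H$ occurs. Lemma 7 therefore gives
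$$\mu(\mathcal T)\,\mu(\mathcal T^c)\le h+2\kappa .$$

Average this over a uniformly random family $\mathcal T$. The result is
$$4(h+2\kappa)\ \ge\sum_{T\ne T'}\mu(T)\mu(T')\ \ge\ (1-h)\bigl(1-h-\mu(P)\bigr)\ \ge\ 1-2h-\mu(P),$$
where the sum is over ordered pairs. Thus $\Pr[G\ne P]\le1-\mu(P)\le6h+8\kappa$. ∎

Suppose the two verifiers decide $S$ and $\overline S$. Then no $H_j$ occurs. Outside a null set, Lemma 8 gives $\sum_j h_j<\infty$. Lemmas 6 and 9 then give $\sum_j\Pr[G_j\ne P_j\mid\mathcal F_j]<\infty$. By Lemma 8 again, $G_j=P_j$ for all large $j$. So $S$ differs finitely from $P^*=\bigcup_jP_j$.

We now study $P^*$ on the whole probability space, without conditioning on the verifiers being correct. Whether $x\in P^*$ is determined by $\omega$ and the bits $b_{x'}$ with $x'<x$. The bit $b_x$ is fair and independent of these.

By induction on $\ell$, the probability that $P^*$ selects at least $\ell$ bits of $b$, and that the first $\ell$ form a given word, is at most $2^{-\ell}$. Hence, for any fixed null set of sequences, $P^*$ selects an infinite sequence in that set with probability zero.

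The sequences that are not Martin-Löf random form a null set, and replacing a finite prefix by another finite word preserves randomness. So, almost surely, if the verifiers decide an infinite set $S$ and its complement, then $S$ selects a Martin-Löf random subsequence of $B^A$.

There are countably many pairs of verifiers, which proves the first assertion of (a). Balanced immunity follows because every Martin-Löf random sequence has limiting frequency $1/2$.

### Part (b)

A betting strategy is a polynomial-time machine, which we may take to have oracle $K^A$. Given a prefix of the characteristic sequence, it outputs a rational stake $\beta\in[-1,1]$. Malformed outputs count as 0. Its capital is multiplied by $1+\beta$ if the next bit is 1, and by $1-\beta$ otherwise. It *succeeds* if its capital is unbounded.

Fix a strategy, and let $\beta_x$ be its stake on $x\in E_j$. This stake is computed in time $2^{O(n_{j+1})}$. Encode it as a bit string of a fixed length $2^{O(n_{j+1})}$.

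Let $x'\ge x$ lie in $E_i$, and condition on everything outside the block $W_{x'}$. This fixes the prefix that the strategy reads. By (T), each bit of $\beta_x$, and also its negation, is a $2^{O(n_{j+1})}$-test of the block. For large $j$ this parameter is at most $2^{\gamma m_i}$. So by Lemma 5(d), flipping $b_{x'}$ changes $\beta_x$ with probability at most $2^{O(n_{j+1})-m_i/2}$.

Let $b^*$ be an independent copy of $b$. Let $\beta_x^*$ be the stake obtained when $b_{x'}$ is replaced by $b^*_{x'}$ for every $x'\ge x$. Replace the finitely many relevant bits one at a time. By (2),
$$\sum_x\Pr[\beta_x\ne\beta_x^*]<\infty .$$
So almost surely $\beta_x=\beta_x^*$ for all large $x$.

The stake $\beta_x^*$ depends only on $\omega$, $b^*$ and the bits of $b$ before $x$. For each $x_0$, the partial products of
$$\prod_{x\ge x_0}\bigl(1+\beta_x^*(2b_x-1)\bigr)$$
therefore form a nonnegative martingale, which is almost surely bounded. So the true capital is almost surely bounded. There are countably many strategies, and (b) follows. ∎

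## 8. Proof of Theorem 3

In this section $A$ is a uniform random oracle. By countability, we may fix a clocked $\Sigma_k$ oracle machine and a total computable function $g$. Let $L$ be the machine's language relative to $A$. Choose a polynomial $p(n)\ge n$ such that, on inputs of length $n$, the machine queries only strings shorter than $p(n)$.

**Test lengths.** Run a machine which, for $i=1,2,\dots$, computes $g(4^i)$ and then idles for $g(4^i)+2^{4^i}$ steps. Let $\ell_i$ be the time at which phase $i$ ends. Given $1^n$, we can decide in polynomial time whether $n=\ell_i$ for some $i$, and find that $i$.

**Teams.** Put $w=4^i$. From the first oracle bits of length $p(\ell_i)$, read $2^{w-i}$ *teams*, each a $w$-tuple of strings of length $\ell_i$. This uses at most $\ell_i^3\le2^{\ell_i}$ bits. The entries are independent and uniform, and they are independent of $L\cap\{0,1\}^{\ell_i}$.

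Let $Y$ be either $L$ or $\overline L$. Condition on $Y\cap\{0,1\}^{\ell_i}$, and suppose its density $d$ satisfies $|d-\frac12|\le1/w$.

The probability that some team lies entirely in $Y$ is at most
$$2^{w-i}d^w\le2^{-i}(1+2/w)^w\le e^22^{-i}.$$
A given team has exactly one entry outside $Y$ with probability
$$wd^{w-1}(1-d)\ge w2^{-w}(1-2/w)^w\ge w2^{-w}/16 .$$
So the probability that no team has exactly one such entry is at most $\exp(-2^i/16)$.

Both bounds are summable in $i$. By Borel–Cantelli, the following holds almost surely. If $g$ witnesses that $L$ has effective density $1/2$, then for all large $i$ no team lies in $Y$, and some team has exactly one entry outside $Y$.

**The subsets.** Let $S_Y$ consist of the strings that occupy a position in some team whose other $w-1$ entries all lie in $Y$. For all large $i$, the set $S_Y$ contains a string of length $\ell_i$, and all its strings of that length lie outside $Y$. After removing finitely many strings, $S_Y$ is an infinite subset of $\overline Y$.

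Membership in $S_Y$ is a polynomial-size OR of ANDs of statements "$x'\in Y$", and this formula can be constructed in $\mathsf P^A$. Hence $S_L\in\Sigma_k^A$ and $S_{\overline L}\in\Pi_k^A$. The first set shows that $L$ is not $\Sigma_k^A$-simple. The second shows that $L$ is not $\Pi_k^A$-immune.

Finally, suppose a language satisfies Theorem 2(a). Taking $S=\{0,1\}^*$ shows that it is Martin-Löf random. Its first $N$ bits therefore contain $N/2+O(N^{2/3})$ ones. Its density at length $n$ is thus $\frac12+O(2^{-n/3})$, so it has effective density $1/2$. ∎

Theorem 3 does not address sets whose density tends to $1/2$ with no computable rate.
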